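\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\KO}{\widetilde{KO}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\Hg}{Hg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Sasakian structures and the Hodge conjecture]{Sasakian structures on $K$-contact sphere bundles and the Hodge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C25, 53D35; Secondary 14C30, 57R20}

\begin{document}

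\begin{abstract}
We determine, up to finite covers and homeomorphism, which compact manifolds homotopy equivalent to $T^{2g}\times S^{2r-1}$, $r\geq 2g$, are $K$-contact and which are Sasakian. All of them are $K$-contact, Lefschetz and of Tievsky type. The Sasakian ones are exactly those whose Pontryagin classes are classes of algebraic cycles on an abelian variety. The assertion that Hodge theory suffices to recognize them is equivalent to the Hodge conjecture for abelian varieties of CM type. The proofs rest on existence theorems for sphere bundles over arbitrary symplectic and projective manifolds, which also give a Sasakian reformulation of the full Hodge conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Sasakian and $K$-contact manifolds are the odd dimensional counterparts of K\"ahler and symplectic manifolds. In the compact case one can always perturb the structure so that the Reeb flow becomes a circle action. The orbit space is then a symplectic orbifold, and it is projective if the structure is Sasakian. The problem of deciding which $K$-contact manifolds carry a Sasakian structure was brought forward by Ch.~Boyer and K.~Galicki in \cite[Chapter 7]{BoGa}.

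Most of the work on this problem has been a search for obstructions. Let $(M,\eta)$ be a compact Sasakian manifold with basic cohomology $H_B^*(M)$. A.~Tievsky \cite{Ti} showed that the de Rham algebra of $M$ is quasi-isomorphic to
\begin{equation}\label{tievsky}
H^*_B(M)\otimes\Lambda\langle y\rangle,\qquad \deg y=1,\qquad dy=[d\eta]_B .
\end{equation}
A $K$-contact manifold with this property is said to be of \emph{Tievsky type}. Sasakian manifolds also satisfy a Hard Lefschetz Theorem \cite{CaNiYu}. The $K$-contact manifolds that satisfy it are called \emph{Lefschetz}, and by a theorem of Y.~Lin \cite{Li} they are those whose basic cohomology has the Hard Lefschetz property with respect to $[d\eta]_B$. Further restrictions concern Massey products \cite{BiFeMuTr} and the fundamental group \cite{Ka}.

Simply-connected $K$-contact manifolds with no Sasakian structure were found in dimensions $\geq 9$ in \cite{HaTr,Li}, in dimension $7$ in \cite{MuTr}, and in dimension $5$ by V.~Mu\~noz \cite{Mu}; see also \cite{MuRo}. In \cite{CaDeMaYu}, B.~Cappelletti-Montano, A.~De Nicola, J.~C.~Marrero and I.~Yudin constructed non-Sasakian $K$-contact solvmanifolds which are Lefschetz and of Tievsky type. Their examples have the real homotopy type of $T^2\times S^3$, and they are detected by their polycyclic fundamental group. All these results provide necessary conditions and manifolds that violate them. They leave open what a necessary \emph{and sufficient} condition would look like.

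The aim of this paper is to find such a condition in the homotopy types $T^{2g}\times S^{2r-1}$ with $r\geq 2g$. The answer involves algebraic cycles. Let $M$ be a compact manifold of this homotopy type. Its rational Pontryagin classes lie in the cohomology of the torus, and up to finite covers they can be prescribed at will. We prove in Theorem~\ref{main} that a finite cover of $M$ is always homeomorphic to a Lefschetz $K$-contact manifold of Tievsky type, whereas
\begin{quote}
\emph{a finite cover of $M$ is homeomorphic to a Sasakian manifold if and only if the Pontryagin classes of $M$ are algebraic for some structure of abelian variety on $T^{2g}$.}
\end{quote}
It is natural to ask whether ``algebraic'' may be replaced by ``of Hodge type'', which is a condition of linear algebra. We prove in Theorem~\ref{hodge} that this is \emph{equivalent} to the Hodge conjecture for abelian varieties of CM type. Thus the problem of recognizing the Sasakian manifolds among the $K$-contact ones contains that case of the Hodge conjecture. If one fixes a holomorphic projection to a base, the analogous statement is equivalent to the Hodge conjecture in general. We neither assume nor prove the conjecture.

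The existence results hold for much more general bases, and they require neither covers nor a change of smooth structure. Let $V$ be a real vector bundle of rank $2r$ over a compact manifold $B$ of dimension $2n$, and let $S(V)$ be its sphere bundle. If $B$ is symplectic and $r\geq 2n$, then $S(V)$ is $K$-contact as soon as it is almost contact. If $B$ is projective, $r>n$ and $V$ is stably algebraic, then $S(V)$ is Sasakian. In particular, $B\times S^{2r-1}$ is Sasakian for every projective manifold $B$ and every $r>\dim_\C B$.

Structures on the sphere bundles of \emph{sufficiently positive} complex bundles are well known. They come from the fat bundles of A.~Weinstein \cite{We} and E.~Lerman \cite{Le} and from the fibre join of T.~Yamazaki \cite{Ya}, and they are used in \cite{HaTr,BiFeMuTr,BoTo}. Our point is that in high rank positivity imposes no condition on the underlying real bundle. The idea of excluding K\"ahler structures by means of characteristic classes that cannot be Hodge classes appears in the work of C.~Voisin \cite{Vo}.

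In Sections~\ref{sasakian} and~\ref{kcontact} we treat Sasakian and $K$-contact structures on sphere bundles. Section~\ref{topology} contains the topological facts that we need. The classification is proved in Section~\ref{classification}, and its relation to the Hodge conjecture in Section~\ref{conjecture}.

Manifolds are smooth, compact, connected and without boundary. Cohomology and characteristic classes are rational unless otherwise stated. A class on a projective manifold is \emph{algebraic} if it is a rational combination of classes of subvarieties.

\section{Sasakian structures on sphere bundles}\label{sasakian}

In this section $B$ is a projective manifold of complex dimension $n$. We call an element of $\KO(B)$ \emph{stably algebraic} if it is the real class underlying a difference of algebraic vector bundles. Recall that a real bundle of rank greater than $2n$ over $B$ is determined by its rank and its class in $\KO(B)$.

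\subsection{Ample bundles with prescribed real class}

\begin{lemma}\label{ample}
Let $L$ be a very ample line bundle on $B$, let $v\in\KO(B)$ be stably algebraic, and let $r\geq n$. Then, for some $m$, there is an algebraic quotient bundle $E$ of $L^{\oplus m}$ of rank $r$ whose real class is $v$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\KO(B)$ be the set of real classes of globally generated algebraic bundles. It is closed under sums. It is also closed under opposites. Indeed, if $0\to K\to\mathcal O^{N}\to G\to0$ is exact, then $K^*$ is globally generated, and its real class is opposite to that of $G$ because $K^*\cong K$ as real bundles. So $\Gamma$ is a subgroup.

If $F$ is algebraic, then $F\otimes L^k$ is globally generated for large $k$. Since $(L-1)^{n+1}=0$ in $K(B)$, the class of $F$ is an integral combination of those of $F\otimes L^k,\dots,F\otimes L^{k+n}$. Hence $\Gamma$ contains every stably algebraic class.

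Put $m=n+r$ and choose a globally generated bundle $G$, of rank $R$ say, such that $G\oplus L^{\oplus m}$ has real class $v$. Take $t=R+m-r$ general sections of $G\oplus L^{\oplus m}$. By Bertini's theorem, the map
\[
\sigma\colon\mathcal O^{t}\to G\oplus L^{\oplus m}
\]
fails to be injective on fibres only in codimension $r+1>n$. Its component $\mathcal O^t\to G$ fails to be surjective only in codimension $t-R+1=n+1$. So both loci are empty. Therefore $E=\operatorname{coker}\sigma$ is a vector bundle of rank $r$ with real class $v$, and $L^{\oplus m}\to E$ is surjective.
\end{proof}

\subsection{Algebraicity of the Pontryagin classes}
Let $M$ be a Sasakian manifold. The closure of the Reeb flow is a torus of CR automorphisms. A rational element of its Lie algebra close to the Reeb field is the Reeb field of a quasi-regular Sasakian structure with the same CR structure. The orbit space $X$ of this structure is a projective orbifold, and the Euler class $e\in H^2(X)$ is ample, for a suitable choice of sign. For these facts see \cite[Section 7.1]{BoGa}.

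\begin{proposition}\label{obstruction}
Let $M$ be a quasi-regular Sasakian manifold of dimension $2n+2r-1$, with $r>n$, and let $X$ be its orbit space. Suppose that $\alpha\colon X\to B$ is holomorphic and that the induced map $H^k(B)\to H^k(M)$ is bijective for $k\leq 2n$. Then, for $4j\leq 2n$, the class $p_j(M)$ is the pull-back of an algebraic class on $B$.
\end{proposition}

\begin{proof}
By the Gysin sequence, the kernel of $H^k(X)\to H^k(M)$ is $e\cdot H^{k-2}(X)$. By induction on $k$, every class on $X$ of degree $k\leq 2n$ is therefore a polynomial in $e$ with coefficients in $\alpha^*H^*(B)$. In particular, the Pontryagin class of the orbifold tangent bundle can be written as
\begin{equation}\label{expansion}
p_j(X)=\sum_{i=0}^{2j}e^i\,\alpha^*\beta_i,\qquad \beta_i\in H^{4j-2i}(B).
\end{equation}
The pull-back of $TX$ to $M$ is the contact distribution, so $p_j(M)$ is the pull-back of $\beta_0$. We show that all the $\beta_i$ are algebraic.

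By \cite[Proposition 2.6]{Vi} and resolution of singularities, there is a generically finite surjective morphism from a projective manifold $\widetilde X$ to the orbifold $X$. Holomorphic orbifold bundles on $X$ pull back to algebraic bundles on $\widetilde X$. Thus the pull-backs $\tilde p$ and $\tilde e$ of $p_j(X)$ and $e$ are algebraic. Let $\tilde\alpha\colon\widetilde X\to B$ be the composite map, and put
\[
s_k=\tilde\alpha_*(\tilde e^{\,r-1+k})\in H^{2k}(B).
\]
These classes are algebraic, and $s_k=0$ for $k<0$. The map $\alpha$ is surjective, because $\alpha^*$ is non-zero on $H^{2n}(B)$. Its general fibre has dimension $r-1$ and $e$ is ample, so $s_0>0$.

For $0\leq i\leq 2j$ we have $i\leq n\leq r-1$. The projection formula and \eqref{expansion} give
\[
\tilde\alpha_*(\tilde p\cdot\tilde e^{\,r-1-i})=s_0\beta_i+\sum_{l>i}s_{l-i}\beta_l .
\]
The left hand side is algebraic. The claim follows by descending induction on $i$.
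\end{proof}

Let $\pi\colon S(V)\to B$ be a sphere bundle. We say that a Sasakian structure $(\phi,\xi,\eta,g)$ on $S(V)$ is a structure \emph{over $B$} if $d\pi\circ\phi=J\circ d\pi$, where $J$ is the complex structure of $B$.

\begin{theorem}\label{sasakian-bundles}
Let $V$ be a real vector bundle of rank $2r$ over $B$, with $r>n$.
\begin{enumerate}[(1)]
\item If $V$ is stably algebraic, then $S(V)$ admits a regular Sasakian structure over $B$.
\item If $S(V)$ admits a Sasakian structure over $B$, then the Pontryagin classes of $V$ are algebraic.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em (1)} Take $E$ as in Lemma~\ref{ample}, so that $E^*\cong V$ as real bundles. The bundle $P(E^*)$ of lines in $E^*$ is a submanifold of $P(L^{-1}\otimes\C^m)=B\times\CP^{m-1}$. The dual of its tautological line bundle is the restriction of $L\boxtimes\mathcal O(1)$, which is ample. The Boothby--Wang construction then gives a regular Sasakian structure over $B$ on the tautological circle bundle, which is $S(E^*)$.

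{\em (2)} The map $\pi$ is a CR map. It is invariant under the Reeb flow, hence under its closure. After passing to a quasi-regular structure as above, it descends to a holomorphic map $X\to B$. Moreover $\pi^*$ is bijective in degrees $\leq 2r-2$. Since $p(S(V))=\pi^*(p(B)p(V))$, Proposition~\ref{obstruction} shows that $p(B)p(V)$ is algebraic. Hence so is $p(V)$.
\end{proof}

\begin{remark}
The bound in (1) is sharp. If $r\leq n$, then the Betti number $b_{2r-1}(T^{2n}\times S^{2r-1})=\binom{2n}{2r-1}+1$ is odd, and the degree $2r-1$ is less than half the dimension. Thus $T^{2n}\times S^{2r-1}$ is Sasakian if and only if $r>n$.
\end{remark}

\section{$K$-contact structures on sphere bundles}\label{kcontact}

In this section we show that in the $K$-contact case the algebraicity condition disappears. We use the following case of the transversality theorem of S.~Donaldson and D.~Auroux \cite{Do,Au}. Let $(B^{2n},\omega)$ be symplectic, $J$ a compatible almost complex structure, and $L$ a Hermitian line bundle with curvature $-2\pi i\omega$. Then for large $k$ there are sections $s_k$ of $\C^{n+1}\otimes L^k$ with $|s_k|\geq\varepsilon$ and $|\bar\partial s_k|\leq C$. Here the norms are those of the fixed metric $\omega(\cdot,J\cdot)$, and the constants $\varepsilon,C>0$ do not depend on $k$. The lower bound is uniform transversality to zero, since the rank exceeds $n$. Projectivizing, we get maps
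\begin{equation}\label{maps}
\varphi_k\colon B\to\CP^n,\qquad \varphi_k^*\mathcal O(1)\cong L^k,\qquad |\bar\partial\varphi_k|=O(1).
\end{equation}

\begin{theorem}\label{kcontact-bundles}
Let $(B,\omega)$ be a symplectic manifold of dimension $2n\geq2$, and let $V$ be a real vector bundle of rank $2r$ over $B$, with $r\geq 2n$. The following are equivalent:
\begin{enumerate}[(1)]
\item $S(V)$ admits an almost contact structure;
\item $V$ is stably complex;
\item $S(V)$ admits a regular $K$-contact structure.
\end{enumerate}
If $(B,\omega)$ is formal and has the Hard Lefschetz property, then the structure in (3) can be chosen to be Lefschetz and of Tievsky type.
\end{theorem}

\begin{proof}
Clearly (3) implies (1). The bundle $S(V)$ has a section, along which $TS(V)\oplus\R$ restricts to $TB\oplus V$. So (1) implies (2).

Assume (2). After a small perturbation and a rescaling, which preserve the Hard Lefschetz property, we may suppose that $[\omega]$ is integral.

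\emph{The bundle.} Choose a complex bundle $K$ over $B$, of rank $\kappa$ say, whose real class is opposite to that of $V$. By Lemma~\ref{ample}, applied to $\CP^n$ and $v=0$, there is a holomorphic quotient $F$ of $\mathcal O(1)^{\oplus m}$ of rank $r+\kappa$ which is stably trivial as a real bundle.

A smooth section of $K^*\otimes H^0(\CP^n,F)$ over $B$ defines a bundle map $\iota\colon K\to F$ over $B\times\CP^n$ which is holomorphic on each slice $\{b\}\times\CP^n$. Since $F$ is globally generated, a finite dimensional space of such sections spans every fibre of $\Hom(K,F)$. The non-injective maps form a union of strata of real codimension at least $2(r+1)>4n$. By Sard's theorem we can therefore choose $\iota$ injective on every fibre.

The bundle $\mathcal E=F/\iota(K)$ is a quotient of $\mathcal O(1)^{\oplus m}$ of rank $r$. Thus $\mathcal E^*=\mathcal O(-1)\otimes G^*U$, where $U$ is the tautological bundle of the Grassmannian of $r$-planes in $\C^m$ and
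\[
G\colon B\times\CP^n\to \operatorname{Gr}(r,m)
\]
is smooth, and holomorphic in the second variable. Put
\[
G_k=G\circ(\mathrm{id},\varphi_k),\qquad E_k=(\mathrm{id},\varphi_k)^*\mathcal E .
\]
Then $E_k^*\cong L^{-k}\otimes G_k^*U$. In $K$-theory $E_k=\varphi_k^*F-K$, so $E_k^*\cong V$ as real bundles. Moreover \eqref{maps} gives $|\bar\partial G_k|=O(1)$.

\emph{The symplectic form.} Consider
\[
X_k=P(E_k^*)=\{(b,\ell)\mid \ell\subset G_k(b)\}\subset B\times\CP^{m-1},
\]
and let $\Omega$ be the restriction to $X_k$ of $k\omega+\omega_{FS}$. Its class is the first Chern class of the dual of the tautological line bundle of $P(E_k^*)$.

The connection on $G_k^*U$ given by orthogonal projection induces a splitting
\[
T_{(b,\ell)}X_k=T_bB\oplus\Hom(\ell,G_k(b)\cap\ell^\perp).
\]
Let $J'=J\oplus i$. The differential of $X_k\to\CP^{m-1}$ sends $(v,w)$ to $w+dG_k(v)|_\ell$. The second summand lies in $\Hom(\ell,G_k(b)^\perp)$, which is Hermitian orthogonal to the space containing the first. Hence
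\begin{align*}
\Omega\big((v,w),J'(v,w)\big)&=k|v|^2+|w|^2+\big|\partial G_k(v)|_\ell\big|^2-\big|\bar\partial G_k(v)|_\ell\big|^2\\
&\geq (k-C')|v|^2+|w|^2,
\end{align*}
with $C'$ independent of $k$. So $\Omega$ is symplectic for large $k$. The Boothby--Wang construction gives a regular $K$-contact structure on $S(E_k^*)\cong S(V)$, with basic cohomology $H^*(X_k;\R)$. This proves (3).

\emph{The Lefschetz property.} We use real coefficients. With $x=[\Omega]/k$ we have
\begin{equation}\label{ring}
H^*(X_k)=H^*(B)[x]\Big/\Big(\sum_{i=0}^r k^{-i}c_i(E_k^*)\,x^{r-i}\Big).
\end{equation}
Write $c_i(F^*)=f_ih^i$, where $h$ is the hyperplane class. Since $\varphi_k^*h=k[\omega]$ and $K$ is fixed, $k^{-i}c_i(E_k^*)$ tends to $f_i[\omega]^i$ as $k\to\infty$. The Hard Lefschetz property is an open condition, so it suffices to check it for the limit of the algebras \eqref{ring}.

Let $F'$ be the quotient of $F$ by $\kappa$ general sections. It is an ample bundle of rank $r$ with the same Chern classes as $F$. By the Lefschetz decomposition, $H^*(B)$ is a direct sum of $\R[\omega]$-modules $H^*(\CP^{n-j})$, each shifted up by $j$ degrees. Accordingly, the limit algebra is a direct sum of $\R[x]$-modules $H^*(P(F'^*|_{\CP^{n-j}}))$, each shifted up by $j$ degrees. On each of them $x$ acts as a K\"ahler class, and all of them are centred in degree $n+r-1$. So the limit has the Hard Lefschetz property. By \cite{Li}, the $K$-contact structure is Lefschetz for large $k$.

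\emph{The model.} If $B$ is formal, then $X_k$ has the model $H^*(B)[x]\otimes\Lambda\langle z\rangle$, where $dz$ is the polynomial in \eqref{ring}. This polynomial is monic, hence not a zero divisor, so the model is quasi-isomorphic to its cohomology. Thus $X_k$ is formal, and the circle bundle $S(V)\to X_k$ has the model \eqref{tievsky}.
\end{proof}

\section{Manifolds homotopy equivalent to $T^{2g}\times S^{2r-1}$}\label{topology}

From now on $T=T^{2g}$ with $g\geq1$, and $N=T\times S^{q}$ with $q=2r-1$ and $r\geq 2g$. We denote by $\mu_m$ both the multiplication by $m$ on $T$ and the covering $\mu_m\times\mathrm{id}$ of $N$. It acts as $m^i$ on $H^i(T)$.

If $M$ is homotopy equivalent to $N$, we identify $H^*(T)$ with the subalgebra of $H^*(M)$ generated by $H^1(M)$. An \emph{abelian structure} on $T$ is a complex structure on $H_1(T;\R)$ which makes $T$ an abelian variety. The arguments of this section are standard, and we include them for completeness.

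\begin{lemma}\label{torsion}
Every torsion element of $\KO(T)$, of $[T,BG]$ or of $[N,G/TOP]$ is killed by $\mu_m^*$ for some $m\geq1$.
\end{lemma}

\begin{proof}
With the Whitney sum, each of these groups is a reduced generalized cohomology group. The spaces $T$ and $N$ are stably wedges of spheres. So the graded pieces of the skeletal filtration are ordinary cohomology groups of positive degree, with coefficients in the homotopy groups of the classifying space. Since $q$ is odd, $\pi_q(G/TOP)=0$. Hence every graded piece is a sum of groups on which $\mu_m^*$ acts by positive powers of $m$. The leading term of a torsion element is torsion, so a suitable $\mu_m^*$ raises its filtration. We conclude by iteration.
\end{proof}

\begin{lemma}\label{realization}
Let $u_j\in H^{4j}(T)$, $j\geq1$. There are $m\geq 1$ and a stably complex bundle $V$ of rank $2r$ over $T$ such that $p_j(V)=\mu_m^*u_j$ for all $j$ and $S(V)$ is fibre homotopy trivial. If the $u_j$ are algebraic for an abelian structure on $T$, then $V$ can be chosen stably algebraic for that structure.
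\end{lemma}

\begin{proof}
Let $\ph(u)$ be the reduced Pontryagin character formally associated with the classes $u_j$. Every homogeneous class of positive even degree has a non-zero multiple which is the Chern character of an element of $\widetilde K(T)$. If the class is algebraic, this element can be taken to be a difference of algebraic bundles. So for a suitable $m$ there is $w\in\widetilde K(T)$ with $\ch(w)=\frac12\mu_m^*\ph(u)$, and $w$ is algebraic if the $u_j$ are.

Let $V$ be the real bundle of rank $2r$ in the real class of $w$. Then $p_j(V)=\mu_m^*u_j$. The group $[T,BG]$ is finite, so by Lemma~\ref{torsion} a further pull-back makes $S(V)$ stably fibre homotopy trivial. Since $2g<q$, it is then fibre homotopy trivial. The maps $\mu_m$ are holomorphic for every abelian structure, so the last assertion is preserved.
\end{proof}

\begin{proposition}\label{rigidity}
Let $f\colon M\to N$ be a homotopy equivalence of manifolds. Then $p_j(M)\in H^{4j}(T)$ for all $j$. If $f'\colon M'\to N$ is another one and $p_j(M')=p_j(M)$ for all $j$, then the covers of $M$ and $M'$ induced by some $\mu_m$ are homeomorphic.
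\end{proposition}

\begin{proof}
The higher signatures of a manifold with free abelian fundamental group are homotopy invariants \cite{Lu}. Thus the Hirzebruch class satisfies $\langle \mathcal L(M)\,a,[M]\rangle=0$ for all $a\in H^*(T)$. This means that $\mathcal L(M)\in H^*(T)$, which gives the first assertion.

For the second we use the topological surgery sequence \cite{Wa,KiSi}. Put $d=\dim N\geq5$, and recall that the Whitehead group of $\Z^{2g}$ vanishes. By \cite{Sh}, the group $L_{d+1}(\Z[\Z^{2g}])$ is the direct sum of the groups $L_{d+1-|I|}(\Z)$ over the coordinate subtori $T^I$ of $T$. Each summand is realized by a normal map over $N\times[0,1]$ relative to the boundary. Namely, one takes the product of $T^I$ with the connected sum of the complementary factor of $N\times[0,1]$ and copies of the Milnor or Kervaire manifold. Hence $L_{d+1}$ acts trivially on the topological structure set of $N$, and the normal invariant embeds this set in $[N,G/TOP]$.

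The map $G/TOP\to BTOP$ is a rational equivalence. So the normal invariants of $f$ and $f'$ differ by a torsion element. By Lemma~\ref{torsion} they agree after pull-back by some $\mu_m$, and then the two covers define the same element of the structure set.
\end{proof}

\section{The classification and its consequences}\label{classification}

We can now prove the main result. By Lemma~\ref{realization}, it applies to manifolds with arbitrary Pontryagin classes, up to the action of $\mu_m^*$.

\begin{theorem}\label{main}
Let $M$ be a manifold homotopy equivalent to $T^{2g}\times S^{2r-1}$, with $g\geq1$ and $r\geq2g$. Then:
\begin{enumerate}[(1)]
\item Some finite cover of $M$ is homeomorphic to a regular $K$-contact manifold which is Lefschetz and of Tievsky type.
\item Some finite cover of $M$ is homeomorphic to a Sasakian manifold if and only if there is an abelian structure on $T^{2g}$ for which all the classes $p_j(M)$ are algebraic. In this case the Sasakian manifold can be chosen regular.
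\item If $M$ is the sphere bundle of a vector bundle over $T^{2g}$, then (1) and (2) hold with ``diffeomorphic'' in place of ``homeomorphic''.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em (1)} Apply Lemma~\ref{realization} to $u_j=p_j(M)$. The resulting manifold $S(V)$ is homotopy equivalent to $N$ over $T$, and its Pontryagin classes are $\mu_m^*u_j$. These are also the Pontryagin classes of the cover of $M$ induced by $\mu_m$. By Proposition~\ref{rigidity}, a finite cover of $M$ is homeomorphic to $S(\mu_l^*V)$ for some $l$. A torus with a constant symplectic form is formal and has the Hard Lefschetz property, so Theorem~\ref{kcontact-bundles} applies to $\mu_l^*V$.

{\em (2)} If the $p_j(M)$ are algebraic, we can take $V$ stably algebraic in the argument above. Then $S(\mu_l^*V)$ is regular Sasakian by Theorem~\ref{sasakian-bundles}.

Conversely, let $M'$ be a Sasakian manifold homeomorphic to a finite cover of $M$. The map $M'\to M$ induces an isomorphism in rational cohomology, and it preserves the Pontryagin classes by Novikov's theorem \cite{No}. We may suppose that $M'$ is quasi-regular, with orbit space $X$. The Gysin sequence gives $H^1(X)=H^1(M')$.

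Let $\alpha\colon X\to A$ be the Albanese map of the projective orbifold $X$. It is holomorphic and induces an isomorphism on $H^1$. Thus $A$ is an abelian variety of dimension $g$, and $H^*(A)$ is mapped isomorphically onto $H^*(T)\subset H^*(M')$. This subalgebra contains all classes of degree $\leq 2g$. By Proposition~\ref{obstruction}, the classes $p_j(M')$ with $4j\leq 2g$ are algebraic on $A$, and the others vanish by Proposition~\ref{rigidity}. The isomorphism $H^1(A)\cong H^1(T)$ defines an abelian structure on $T$ isogenous to $A$, and the $p_j(M)$ are algebraic for it.

{\em (3)} Let $M=S(V_0)$. The bundles $\mu_m^*V_0$ and $V$ have the same Pontryagin classes, so they differ by a torsion element of $\KO(T)$. By Lemma~\ref{torsion}, they become isomorphic on a finite cover.
\end{proof}

The criterion is always satisfied for small $g$, and it fails generically from $g=4$ on.

\begin{corollary}\label{generic}
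Let $M$ be as in Theorem~\ref{main}. If $g\leq3$, then a finite cover of $M$ is homeomorphic to a Sasakian manifold. If $g\geq4$, this can happen only when $p_1(M)$ lies in a certain proper real algebraic cone in $H^4(T;\R)$.
\end{corollary}

\begin{proof}
For $g\leq3$ only $p_1$ can be non-zero, and the cases $g\leq2$ are clear. For $g=3$, put the bivector Poincar\'e dual to $p_1(M)$ in normal form over $\Q$. Then $p_1(M)$ becomes a combination of products of the fibre classes on a product of three elliptic curves.

The complex structures on $\R^{2g}$ form a manifold of dimension $2g^2$. So the real $4$-forms that are of type $(2,2)$ for at least one of them form a semialgebraic cone of dimension at most $2g^2+\binom g2^2$. For $g\geq4$ this is less than
\[
\binom{2g}{4}=\binom g2^2+2g\binom g3+2\binom g4 .
\]
The Zariski closure of this cone is the required one.
\end{proof}

Thus for $g\geq4$ the homotopy type of the Sasakian manifold $T^{2g}\times S^{2r-1}$ contains Lefschetz $K$-contact manifolds of Tievsky type none of whose finite covers is Sasakian.

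The next result shows that Theorem~\ref{main} settles the Sasakian question for all polycyclic fundamental groups, the class considered in \cite{CaDeMaYu}, when the universal cover is a sphere of large dimension up to homotopy.

\begin{corollary}
Let $M$ be a manifold whose fundamental group is polycyclic of Hirsch length $d\geq1$ and whose universal cover is homotopy equivalent to $S^{2r-1}$, with $r\geq d$. Then a finite cover of $M$ is homeomorphic to a Sasakian manifold if and only if $d=2g$ and some finite cover of $M$ is homotopy equivalent to $T^{2g}\times S^{2r-1}$ and has algebraic Pontryagin classes for some abelian structure.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, it suffices to show that if $M$ is Sasakian, then it has a finite cover of the stated homotopy type. Kasuya proved that a polycyclic fundamental group of a Sasakian manifold is virtually nilpotent \cite[Corollary 1.3]{Ka}. After passing to a finite cover, we therefore have a map $M\to Y$ to a nilmanifold of dimension $d$, with homotopy fibre $S^{2r-1}$. Hence $\dim M=d+2r-1$, so $d=2g$ is even, and $H^k(Y)\cong H^k(M)$ for $k\leq d$.

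Let $Q$ be the quotient of $H^*_B(M)$ by $[d\eta]_B$ and by all elements of degree greater than $d$. Sending $y$ to $0$ defines a morphism from the model \eqref{tievsky} to $(Q,0)$. Since $d\leq g+r-1$, the transverse Hard Lefschetz Theorem shows that it is an isomorphism on cohomology in degrees $\leq d$. So the minimal model of $Y$ maps quasi-isomorphically to $(Q,0)$. Thus $Y$ is formal, and it is a torus by \cite{Has}. Finally, the spherical fibration $M\to Y$ becomes trivial on a finite cover, by Lemma~\ref{torsion}.
\end{proof}

\section{The Hodge conjecture}\label{conjecture}

Recall that a \emph{Hodge class} is a rational class of type $(k,k)$. The Hodge conjecture asserts that on a projective manifold every Hodge class is algebraic. On a complex torus with complex structure $J$, the Hodge classes are the rational classes fixed by the circle $\exp(tJ)$.

\begin{theorem}\label{hodge}
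Consider the following statements.
\begin{enumerate}[(A)]
\item Let $M$ be as in Theorem~\ref{main}. If the $p_j(M)$ are Hodge classes for some abelian structure on $T$, then a finite cover of $M$ is homeomorphic to a Sasakian manifold.
\item Let $V$ be a real vector bundle over a projective manifold $B$. If the $p_j(V)$ are Hodge classes, then for some $m\geq1$ the sphere bundle of $V^{\oplus m}$ has dimension greater than $2\dim_\R B$ and admits a Sasakian structure over $B$.
\end{enumerate}
Statement (A) is equivalent to the Hodge conjecture for abelian varieties of CM type. Statement (B), for bundles $V$ of positive rank, is equivalent to the Hodge conjecture.
\end{theorem}

The difficulty with (A) is that a Sasakian structure on $M$ may induce an abelian structure different from the one we started with. The following lemma overcomes it.

\begin{lemma}\label{cm}
Every abelian variety of CM type is isogenous to a factor of an abelian variety $A$, of even dimension at least $4$, with the following property. If $A'$ is an abelian structure on the torus underlying $A$, and every Hodge class of $A$ is a Hodge class of $A'$, then $A'$ is isogenous to $A$.
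\end{lemma}

\begin{proof}
Let $E\subset\C$ be a Galois CM field with group $\mathcal G$, and let $c\in\mathcal G$ be the complex conjugation, which is central. A CM type is a subset $\Phi\subset\mathcal G$ containing exactly one of $\sigma$ and $c\sigma$ for each $\sigma$. Let $A_\Phi$ be an abelian variety of type $(E,\Phi)$, and let $A_0=\prod_\Phi A_\Phi$ be the product over \emph{all} CM types. Any given abelian variety of CM type is isogenous to a factor of $A_0^s$, for a suitable $E$ and all large $s$. We show that $A=A_0^s$ has the required property if $s$ is large and even.

Put $H=H_1(A_0;\Q)=\bigoplus_\Phi E$, so that $H\otimes\C$ is a sum of lines $\C_{\Phi,\sigma}$. Let $\varepsilon_\Phi(\sigma)$ be $1$ if $\sigma\in\Phi$ and $-1$ otherwise. For $\tau\in\mathcal G$, let $D_\tau$ be the operator that acts on $\C_{\Phi,\sigma}$ by $\varepsilon_\Phi(\tau\sigma)$. The complex structure of $A_0$ is $J=iD_1$, the Galois conjugates of $D_1$ are the $D_\tau$, and $D_{c\tau}=-D_\tau$.

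Let $\Hg\subset GL(H)$ be the Hodge group, that is, the smallest $\Q$-subgroup whose real points contain the circle $\exp(tJ)$. It is a torus whose complexified Lie algebra is spanned by the $D_\tau$. Being reductive, it is the stabilizer of its invariant tensors \cite[Section 3]{De}. Finitely many tensors suffice, and a polarization identifies $H$ with $H^*$. So for large $s$ the group $\Hg$ is the stabilizer of the Hodge classes in the spaces $(H^*)^{\otimes k}$, $k\leq s$. These spaces are K\"unneth summands of $H^*(A_0^s)$.

Let $J'$ be the complex structure of $A'$. The class of an abelian subvariety $C\subset A$ is a constant form with kernel $H_1(C;\R)$. It is a Hodge class of $A$, so this kernel is $J'$-invariant. Applying this to the $s$ factors and to the diagonal, we get $J'=J''\oplus\dots\oplus J''$ for a complex structure $J''$ on $H\otimes\R$. By the choice of $s$, the circle $\exp(tJ'')$ lies in $\Hg(\R)$. Fixing a CM type $\Phi_0$, we can therefore write
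\[
J''=i\sum_{\tau\in\Phi_0}m_\tau D_\tau,\qquad m_\tau\in\C .
\]
Evaluating on $\C_{\Phi,1}$ gives $\sum_{\tau\in\Phi_0} m_\tau\varepsilon_\Phi(\tau)=\pm1$. As $\Phi$ varies, the signs $\varepsilon_\Phi(\tau)$, $\tau\in\Phi_0$, take all possible values. Changing one sign shows that $m_\tau\in\{0,\pm1\}$. Choosing the signs so that no term is negative shows that $\sum|m_\tau|=1$. Hence $J''=iD_\tau$ for some $\tau\in\mathcal G$.

With this complex structure, the summand of $H$ indexed by $\Phi$ has type $(E,\tau^{-1}\Phi)$. Since $\Phi\mapsto\tau^{-1}\Phi$ permutes the CM types, $A'$ is isogenous to $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hodge}]
\emph{The CM case of the conjecture implies (A).} Given an abelian structure on $T$, there is an abelian structure of CM type for which all the Hodge classes of the first remain Hodge classes. This is Mumford's theorem that every family of Hodge type has a member of CM type \cite{Mum}. For that structure the $p_j(M)$ are algebraic, and Theorem~\ref{main} applies.

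\emph{(A) implies the CM case of the conjecture.} The conjecture is invariant under isogeny and passes to factors. So it suffices to prove it for an abelian variety $A$ as in Lemma~\ref{cm}. Put $a=\dim_\C A$. Let $\gamma_1,\dots,\gamma_l$ be a homogeneous basis of the Hodge classes of $A$, with $\deg\gamma_i=2d_i$, and let $\nu$ be the class of a point of $A$.

Take an abelian variety $Z$ of dimension $z\geq2(a+l)$ with a polarization $\zeta$. On $T=A\times Z$ define classes $u_j\in H^{4j}(T)$ by
\[
u_1=\zeta^2,\qquad u_{a/2}=\nu,\qquad u_{a+i}=\gamma_i\,\zeta^{2(a+i)-d_i}\quad(1\leq i\leq l),
\]
and $u_j=0$ otherwise. They are Hodge classes. By Lemma~\ref{realization}, there is a manifold $M$ as in Theorem~\ref{main} with $p_j(M)=m^{4j}u_j$ for some $m\geq1$. By (A) and Theorem~\ref{main}, there is an abelian structure $J'$ on $T$ for which all the $u_j$ are algebraic.

The kernels of the constant forms $\zeta^2$ and $\nu$ are $H_1(A;\R)$ and $H_1(Z;\R)$, so both are $J'$-invariant. Thus $(T,J')=A'\times Z'$, where $A'$ and $Z'$ are abelian structures on the tori underlying $A$ and $Z$. The forms $\zeta_t=\exp(tJ')^*\zeta$ have constant square, so $\zeta_t\wedge\dot\zeta_t=0$. Multiplication by a symplectic form is injective on $2$-forms in real dimension at least $6$. Hence $\zeta_t$ is constant, and $\zeta$ is algebraic on $Z'$ by the Lefschetz theorem on $(1,1)$-classes.

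Multiply $u_{a+i}$ by $\zeta^{z-2(a+i)+d_i}$ and push it forward to $A'$. The result is a non-zero multiple of $\gamma_i$, so every $\gamma_i$ is algebraic on $A'$. By Lemma~\ref{cm}, $A'$ is isogenous to $A$. Consequently the algebraic classes of $A$ span a space of dimension at least $l$. This space is contained in the space of Hodge classes, which has dimension $l$, so the two coincide.

\emph{The conjecture implies (B).} If the $p_j(V)$ are algebraic, then a multiple of $V$ has the same reduced Pontryagin character as a stably algebraic class. The torsion subgroup of $\KO(B)$ is finite, so $V^{\oplus m}$ is stably algebraic for all sufficiently divisible $m$. We take $m$ large and even and apply Theorem~\ref{sasakian-bundles}(1).

\emph{(B) implies the conjecture.} Let $\gamma\in H^{4j}(B)$ be a Hodge class, with $j\geq1$. Some non-zero multiple of $\gamma$ is the reduced Pontryagin character of a real bundle $V$ of positive rank. The $p_i(V)$ are then Hodge classes. The dimension condition in (B) says that the rank of $V^{\oplus m}$ exceeds $\dim_\R B$, and this rank is even because Sasakian manifolds have odd dimension. By Theorem~\ref{sasakian-bundles}(2), the Pontryagin classes of $V^{\oplus m}$ are algebraic, and hence so is $\gamma$. For a Hodge class of degree $4j+2$, apply this to its product with the class of a point on $B\times\CP^1$, and push forward to $B$.
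\end{proof}

\begin{remark}
The Hodge conjecture for abelian fourfolds follows from the work of E.~Markman \cite{Ma}. So for $g=4$ the criterion of Theorem~\ref{main} becomes purely linear algebraic: the $4$-form $p_1(M)$ on $\Q^8$ has to be of type $(2,2)$ for some polarizable complex structure.
\end{remark}

\end{document}
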